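# Common Breaks in Panels with Unknown Serial Dependence: Minimax Dating and Testing for Any Panel Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A break shared by many time series can be found even when it is invisible in each of them. With independent Gaussian errors, the smallest detectable break is known for every number of units $N$, number of periods $T$ and sparsity level. Under unknown serial dependence the picture is incomplete. Available tests of comparable power need $T$ to grow, and the available minimax rate, which does not impose stationarity, is of order $N$ rather than $\sqrt N$. We show that unknown stationary dependence costs only a constant factor. For every $N$, every $T\ge3$ and every sparsity level, our test attains the minimax rate of the independent case, and a companion estimator dates the break at the optimal rate. The dependence may differ across units, and no rate of decay is imposed on it. It is never estimated. Its effect is removed by a cross-sectional average taken over a shifted window. We also give a tuning-free test that allows long memory and unit roots, and an extension to short panels with common factors.

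## 1 Introduction

Consider a researcher who observes $N$ units over $T$ periods and suspects that some of their means shifted at a common date. The shifts may be small and of either sign, so the evidence has to be pooled by adding up squared contrasts. Such a sum fluctuates on the scale $\sqrt N$, but in the absence of a break its mean is of order $N$ and depends on the autocovariances of every unit. This mean must therefore be known to a relative accuracy of $N^{-1/2}$, which time series estimates struggle to deliver when $T$ is small.

Without serial dependence the problem is well understood. Bai (2010) showed that a common break can be dated consistently with $T$ fixed. Liu et al. (2021) found the minimax detection rate for independent Gaussian errors. If at most $s$ units break, the rate is
$$
\rho=\begin{cases}\sqrt{NL}, & s\ge\sqrt{NL},\\ \max\{s\log(eNL/s^2),\,L\}, & s<\sqrt{NL},\end{cases}\qquad L=\log\log(8T). \tag{1.1}
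$$
Minimax dating of sparse breaks under the same errors is studied in arXiv:2612.49789.

With serial dependence, the usual remedies rely on the time dimension. Horváth and Hušková (2012) standardize by long-run variances and require $N/T^2\to0$. Jirak (2015) also estimates long-run variances, and Li et al. (2019) estimate autocovariances up to a cutoff. Wang et al. (2022) discard pairs of observations that are close in time, which requires $T\to\infty$ and quickly decaying dependence. Peštová and Pešta (2015) allow fixed $T$, but they add the contrasts before taking absolute values, so that shifts of opposite signs cancel.

The closest result is again in Liu et al. (2021). For dense breaks and Gaussian errors whose covariances across dates sum to at most $B$, they obtain the rate $BN+(1+B)(\sqrt{NL}+L)$. The term $BN$ wipes out the gain from pooling, and it cannot be removed over their class. That class contains nonstationary errors, however. To our knowledge, the minimax rate under stationary dependence, the standard assumption in the field, has remained open for both dense and sparse breaks. We show that it is (1.1).

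Karavias et al. (2021) build on Pesaran (2006) and study breaks in regression slopes. They let cross-sectional averages stand in for a nuisance component, the common factors, so that nothing needs to be learned along the time dimension and $T$ can be fixed. We use their factor proxies in Section 5, and our treatment of serial dependence is similar in spirit. Under stationarity, a contrast and its time shift have the same error distribution. The cross-sectional average of a function of the shifted contrast is therefore an exactly unbiased proxy for the unknown null mean, however much the units differ. Two other ingredients are borrowed. Shifted windows serve as a reference in Andrews (2003), and thresholded sums of squares are used by Collier et al. (2017) and Liu et al. (2021).

Section 2 presents the model. Section 3 treats breakpoint estimation and Section 4 treats testing. Section 5 adds common factors, and Section 6 concludes. All proofs are in the appendix.

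## 2 Model

For $i=1,\dots,N$ and $t=1,\dots,T$, with $T\ge3$, let
$$
y_{i,t}=\mu_i+\delta_i\,\mathbb I(t>b_0)+\varepsilon_{i,t},\qquad 1\le b_0\le T-1. \tag{2.1}
$$
The $\mu_i$ are unrestricted, and $\delta=(\delta_1,\dots,\delta_N)'$ has at most $s\ge1$ nonzero entries. Write
$$
\Delta=\min(b_0,T-b_0),\qquad \mathcal E=\Delta\|\delta\|^2,
$$
and call $\mathcal E$ the energy of the break. Let $y_i$ and $\varepsilon_i$ be the $T\times1$ vectors for unit $i$. Below, $C$ denotes absolute constants and $C_\alpha$ denotes constants that depend only on $\alpha\in(0,1)$.

**Assumption 2.1.**

(a) $\varepsilon_1,\dots,\varepsilon_N$ are independent.

(b) Each $\varepsilon_{i,t}$ is strictly stationary in $t$.

(c) $E\exp(a'\varepsilon_i)\le\exp(\sigma^2\|a\|^2/2)$ for all $a\in\mathbb R^T$ and all $i$.

Parts (b) and (c) hold for every centered stationary Gaussian process with spectral density at most $\sigma^2/(2\pi)$. They also hold for linear processes with i.i.d. sub-Gaussian innovations and a bounded transfer function. The spectral densities need not be continuous or related to each other. Part (a) is relaxed in Corollary 4.2 and Section 5.

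Our statistics are built from *triples* of blocks of length $m$,
$$
B_l=\{t-m+1,\dots,t\}+(l-1)(2m-1),\qquad l=1,2,3.
$$
Let $\mathcal G$ consist of the triples inside $\{1,\dots,T\}$ for which $m$ is a power of two and $t\in\{m,2m,\dots,7m\}$, together with their mirror images under time reversal. Blocks are always labelled from left to right. Note that $|\mathcal G|\le14\log_2(2T)$. For each triple, define
$$
Z_i=\frac{\sum_{t\in B_2}y_{i,t}-\sum_{t\in B_1}y_{i,t}}{\sqrt{2m}}=\theta_i+\xi_i,\qquad
\tilde Z_i=\frac{\sum_{t\in B_3}y_{i,t}-\sum_{t\in B_2}y_{i,t}}{\sqrt{2m}}=\tilde\theta_i+\tilde\xi_i,
$$
where $\theta_i$ and $\tilde\theta_i$ are the means. The second contrast is a shift of the first, so $\xi_i$ and $\tilde\xi_i$ have the same distribution. For integers $j\ge0$, let
$$
g_j(z)=\big(|z|-\sqrt{8j}\big)_+^2,\qquad S_j=\sum_{i=1}^N\big[g_j(Z_i/\sigma)-g_j(\tilde Z_i/\sigma)\big].
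$$
Without a break, $S_j$ has mean exactly zero. With a break, there is a triple in which one contrast sees the break and the other does not.

**Lemma 2.1.**

(a) Some triple in $\mathcal G$ has $m>\Delta/8$, with one of $\theta,\tilde\theta$ equal to $\sqrt{m/2}\,\delta$ and the other equal to zero.

(b) For every triple, $\max(\|\theta\|^2,\|\tilde\theta\|^2)\le(m/2)\min(1,\Delta/m)^2\|\delta\|^2\le\mathcal E/2$.

## 3 Breakpoint estimation

The least squares estimator maximizes the sum over units of squared CUSUM contrasts, whose variances depend on the date. Take $T=4$ and unit-variance MA(1) errors with first autocorrelation $\varrho>0$. The three variances are $1-\varrho/6$, $1+\varrho/2$ and $1-\varrho/6$. Hence, if $\|\delta\|^2=o(N)$, least squares selects the middle date with probability approaching one, whatever the truth.

We avoid this by comparing only contrasts that are shifts of one another. Fix $j$, and proceed in two steps.

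1. Choose the triple in $\mathcal G$ that maximizes $|S_j|$. Let $\hat m$ be its block length, and set $w=\lceil\hat m/64\rceil$.
2. Among the dates $t\in[w,T-w]$ that lie between the first and last periods of that triple, let $\hat b$ maximize
$$
Q_w(t)=\sum_{i=1}^N g_j\left(\frac{\sum_{t<u\le t+w}y_{i,u}-\sum_{t-w<u\le t}y_{i,u}}{\sigma\sqrt{2w}}\right).
$$

If there is no such date, $\hat b$ is arbitrary. The second step is a moving sum, as in Eichinger and Kirch (2018). The first step finds a window of the right length. Define
$$
\rho_j=e^{-j}\sqrt{NL}+L+js.
$$

**Theorem 3.1.** *Suppose that Assumption 2.1 holds and that $\mathcal E\ge C_\alpha\sigma^2\rho_j$. Then, with probability at least $1-\alpha$,*
$$
|\hat b-b_0|\le C_\alpha\left(\frac{\sigma^2}{\|\delta\|^2}+\frac{\sigma^4Ne^{-j}}{\Delta\|\delta\|^4}\right).
$$

Two choices of $j$ are of particular interest.

**Corollary 3.1.** *Under Assumption 2.1, each of the following holds with probability at least $1-\alpha$.*

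*(a) If $j=0$ and $\mathcal E\ge C_\alpha\sigma^2(\sqrt{NL}+L)$, then $|\hat b-b_0|\le C_\alpha r$, where*
$$
r=\frac{\sigma^2}{\|\delta\|^2}+\frac{\sigma^4N}{\Delta\|\delta\|^4}.
$$

*(b) If $j=\lceil\log(N/s)\rceil$ and $\mathcal E\ge C_\alpha\sigma^2(s\log(eN/s)+L)$, then $|\hat b-b_0|\le C_\alpha\sigma^2/\|\delta\|^2$.*

When $j=0$, the scale $\sigma$ cancels and the estimator has no tuning parameter. With $T$ and $\sigma$ fixed, it satisfies $P(\hat b=b_0)\to1$ as soon as $\|\delta\|^2/\sqrt N\to\infty$. The next theorem shows that these rates cannot be improved even when the errors are known to be white noise.

**Theorem 3.2.** *Let the errors be i.i.d. $N(0,\sigma^2)$. Fix an integer $\Delta\le T/3$, a value of $\|\delta\|$, and an integer $k$ with $1\le k\le\min(\Delta,r/20)$. For every estimator $\check b$, there are $\mu$, a vector $\delta$ of the given norm, and $b_0\in\{\Delta,\Delta+k\}$ such that $P(|\check b-b_0|\ge k/2)\ge1/3$.*

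**Remark 3.1.** Theorem 3.2 matches part (a) of the corollary. Applied to a single unit, it also matches part (b). We claim no novelty for this white noise bound and prove it for completeness. For sparse breaks with less energy than in (b), Theorem 3.1 still applies, but we do not give a matching lower bound.

## 4 Break testing

We now test $H_0:\delta=0$. Let $\lambda=\log(8|\mathcal G|/\alpha)$, so that $1\le\lambda\le C_\alpha L$. Reject $H_0$ if
$$
|S_j|>\tau_j=8e^{-2j}\sqrt{N(\lambda+j)}+2(\lambda+j) \tag{4.1}
$$
for some triple in $\mathcal G$ and some $j\in\{0,\dots,\lceil\log(NL)\rceil\}$. The test uses the bound $\sigma$, but neither $s$ nor any other feature of the errors.

**Theorem 4.1.** *Under Assumption 2.1, for all $N\ge1$ and $T\ge3$, the test (4.1) has size at most $\alpha$. For every $s\le N$, its power is at least $1-\alpha$ whenever $\mathcal E\ge C_\alpha\sigma^2\rho$, with $\rho$ as in (1.1).*

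For the converse we use the lower bound of Liu et al. (2021), which states the following. Let the errors be i.i.d. $N(0,\sigma^2)$. For each $\eta\in(0,1)$ there is a $c>0$, depending only on $\eta$, such that every test has size plus worst-case type II error at least $1-\eta$ against the $s$-sparse breaks with $b_0(T-b_0)\|\delta\|^2/T\ge c\sigma^2\rho$. These errors satisfy Assumption 2.1, and $b_0(T-b_0)/T\le\Delta$. We therefore obtain our main conclusion.

**Corollary 4.1.** *For all $N\ge1$, $T\ge3$ and $1\le s\le N$, the minimax energy required for detection under Assumption 2.1 is of exact order $\sigma^2\rho$.*

**Remark 4.1.** Neither stationarity nor $T\ge3$ can be dropped. Take $b_0=\Delta$, Gaussian white noise of variance $\sigma^2/2$, independent $\delta_i\sim N(0,\sigma^2/(2\Delta))$, and $\mu_i=-\delta_i$. The energy is close to $N\sigma^2/2$. Yet the data are distributed exactly as a panel without a break whose Gaussian errors satisfy parts (a) and (c) of Assumption 2.1. If $T=2$, taking $\mu_i=-\delta_i/2$ makes these errors stationary as well.

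For dense breaks and Gaussian errors, independence across units is unnecessary. Write $\varepsilon_{\cdot,t}=(\varepsilon_{1,t},\dots,\varepsilon_{N,t})'$.

**Corollary 4.2.** *Suppose that $\varepsilon_{\cdot,t}$ is a centered stationary Gaussian vector process with $\mathrm{Var}(\sum_ta_t\varepsilon_{\cdot,t})\preceq\|a\|^2\Sigma$ for all $a$. Reject if*
$$
\Big|\sum_i(Z_i^2-\tilde Z_i^2)\Big|>4\big(\|\Sigma\|_F\sqrt\lambda+\|\Sigma\|_{op}\lambda\big)
$$
*for some triple in $\mathcal G$. The size is at most $\alpha$, and the power is at least $1-\alpha$ whenever $\mathcal E\ge C_\alpha(\|\Sigma\|_F\sqrt L+\|\Sigma\|_{op}L)$.*

This is the minimax rate that Liu et al. (2021) obtain for serially independent $N(0,\Sigma)$ errors. Taking $\Sigma=(1+B)I_N$ shows that their term $BN$ disappears on the stationary part of their class.

The tests so far require a bound on the errors. The next one requires none. Reject if, for some triple in $\mathcal G$,
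$$
\Big|\sum_{i=1}^N\mathrm{sign}(Z_i^2-\tilde Z_i^2)\Big|>\sqrt{2N\lambda}. \tag{4.2}
$$

**Theorem 4.2.** *Suppose that the $\varepsilon_i$ are independent centered Gaussian processes with stationary increments. Then the test (4.2) has size at most $\alpha$. Its power is at least $1-\alpha$ if, for the triple in Lemma 2.1(a),*
$$
\sum_{i=1}^N\min\left\{\frac{m\delta_i^2}{2\,\mathrm{Var}(\xi_i)},\,1\right\}\ge26\sqrt{N\lambda}.
$$

The size guarantee thus covers arbitrary variances, long memory and unit roots, which may all differ across units. In the power condition, each break is measured against the noise of its own unit. Suppose that $\mathrm{Var}(\xi_i)\le\sigma^2$, that the breaks are of equal magnitude in all units and that $N\ge C_\alpha L$. The condition then holds at the minimax energy $C_\alpha\sigma^2\sqrt{NL}$.

## 5 Common factors

We now add factors that may be strong and nonstationary:
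$$
y_i=\mu_i\iota+\delta_iu_{b_0}+F\gamma_i+\varepsilon_i,\qquad X_i=F\Gamma_i+V_i.
$$
Here $\iota$ is a vector of ones, $u_b$ has entries $\mathbb I(t>b)$, $F$ is $T\times p$, and $X_i$ contains $K$ observed auxiliary variables. Bars denote cross-sectional averages. Following Karavias et al. (2021), we proxy the factors by $\bar X$ and leave out the average of $y_i$. This keeps the proxies independent of the errors, which is what preserves exact centering.

**Assumption 5.1.** $T$, $K$ and $\sigma$ are fixed, and $N\to\infty$.

(a) The $\varepsilon_i$ satisfy Assumption 2.1 and are independent of $F$ and of all the $\gamma_i$ and $X_i$.

(b) $\bar\Gamma$ has rank $p$, $\|\bar\Gamma^+\|=O_p(1)$, $\|\bar V\|^2=O_p(1/N)$ and $\sum_i\|\gamma_i\|^2=O_p(N)$.

Projecting out $\bar X$ destroys stationarity, so we impose the two requirements jointly, in the spirit of the covariance restrictions in Chamberlain (1982). Let $\mathcal A$ be the space of symmetric $T\times T$ matrices $A$ such that $A\iota=0$, $A\bar X=0$, and every diagonal of $A$ sums to zero. Let $A_b$ be the Frobenius projection of $u_bu_b'$ onto $\mathcal A$, and let $A_b^*=A_b/\|A_b\|_F$, with $0/0=0$. Define
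$$
W(b)=\sum_{i=1}^Ny_i'A_b^*y_i,\qquad \tilde b=\arg\max_bW(b),\qquad d=\min_{b\ne b_0}\langle A_{b_0},A_{b_0}^*-A_b^*\rangle.
$$

**Theorem 5.1.** *Suppose that Assumption 5.1 holds.*

*(a) Under $H_0$, $\max_b|W(b)|=O_p(\sqrt N)$.*

*(b) If $d\|\delta\|^2/(\sqrt N+\|\delta\|)\to_p\infty$, then $\max_bW(b)/\sqrt N\to_p\infty$ and $P(\tilde b=b_0)\to1$.*

*(c) If $T\ge6K+10$, then $d>0$ for Lebesgue-almost every $\bar X$.*

The quantity $d$ measures non-collinearity, and it can be computed from $\bar X$ for each candidate date. When it stays away from zero, breaks with $\|\delta\|^2/\sqrt N\to\infty$ are detected and dated exactly. By Corollary 4.1 and Theorem 3.2, no smaller order suffices even with white noise errors and no factors.

## 6 Conclusions

Unknown stationary serial dependence does not change the minimax rate for detecting a common break, at any panel length $T\ge3$ or sparsity level. Nor does it change the dating rates in Corollary 3.1. The reason is that the cross-section supplies an unbiased proxy for the one feature of the dependence that matters, so that the dependence itself need not be estimated.

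The constants have not been optimized. The sparse results require independent units and a bound on the error scale, and the factor extension is for fixed $T$.

## Appendix: Proofs

Set $\sigma=1$ wherever Assumption 2.1 is in force, and write $g=g_j$. The function $g$ is convex, $g'$ is 2-Lipschitz, and $z^2/2-8j\le g(z)\le z^2$. Let $\psi(z,\theta)=g(z+\theta)-g(z)-g(\theta)$. Then
$$
|\partial_z\psi|\le2|\theta|,\qquad|\partial_\theta\psi|\le2|z|,\qquad|\psi|\le2|\theta||z|. \tag{A.1}
$$
If $\xi=a'\varepsilon_i$ with $\|a\|=1$, then $E\xi=0$, $E\xi^2\le1$ and $P(|\xi|>z)\le2e^{-z^2/2}$. Hence $P(g(\xi)>z)\le2e^{-4j}e^{-z/2}$, and so
$$
E\,g(\xi)^k\le2^{k+1}k!\,e^{-4j},\qquad k=1,2,\dots \tag{A.2}
$$

**Proof of Lemma 2.1.** Let $p_l$ be the fraction of $B_l$ that lies after $b_0$. Then $\theta=\sqrt{m/2}\,(p_2-p_1)\delta$ and $\tilde\theta=\sqrt{m/2}\,(p_3-p_2)\delta$. By time reversal, we may assume that $b_0=\Delta\le T/2$. Part (b) follows because every $p_l$ lies in $[0,1]$ and within $\Delta/m$ of one.

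For (a), let $m$ be the largest power of two not exceeding $\max(1,\Delta/4)$, and let $t=m\lfloor\Delta/m\rfloor$. Then $m>\Delta/8$ and $m\le t\le7m$. The block $B_1$ ends at $t\le b_0$, and $B_2$ starts at $t+m>b_0$. The block $B_3$ ends at $t+4m-2$, which is at most $\max(2\Delta,3)\le T$. Thus the triple is in $\mathcal G$, and $(p_1,p_2,p_3)=(0,1,1)$. ∎

**Lemma A.1.** *Let $\xi_i=a'\varepsilon_i$ with $\|a\|=1$, and let $H(\theta)=\sum_iE[g(\xi_i+\theta_i)-g(\xi_i)]$. If $\theta$ has at most $s$ nonzero entries, then*
$$
\|\theta\|^2/2-9js\le H(\theta)\le2\|\theta\|^2+js.
$$

*Proof.* If $j=0$, then $H(\theta)=\|\theta\|^2$. Let $j\ge1$. Only units with $\theta_i\neq0$ contribute. By Jensen's inequality, each contributes at least $g(\theta_i)-1\ge\theta_i^2/2-9j$. By (A.1), each contributes at most $\theta_i^2+2|\theta_i|\le2\theta_i^2+1$. ∎

**Lemma A.2.** *Fix a triple, $j$ and $z>0$. Under $H_0$,*
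$$
P\big(|S_j|>8e^{-2j}\sqrt{Nz}+2z\big)\le2e^{-z}.
$$
*In general, with probability at least $1-6e^{-z}$,*
$$
|S_j-H(\theta)+H(\tilde\theta)|\le8e^{-2j}\sqrt{Nz}+2z+C\sqrt{z\mathcal E}.
$$

*Proof.* The variables $D_i=g(\xi_i)-g(\tilde\xi_i)$ are independent, and they have mean zero by stationarity. Since $|D_i|^k\le g(\xi_i)^k+g(\tilde\xi_i)^k$, (A.2) gives
$$
E|D_i|^k\le\tfrac12k!\,(32e^{-4j})\,2^{k-2}.
$$
Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) yields the first claim.

Because $\xi_i$ and $\tilde\xi_i$ have the same distribution, the same function $H$ applies to both. Therefore,
$$
S_j-H(\theta)+H(\tilde\theta)=\sum_iD_i+\sum_i(\psi_i-E\psi_i)-\sum_i(\tilde\psi_i-E\tilde\psi_i),
$$
where $\psi_i=\psi(\xi_i,\theta_i)$ and $\tilde\psi_i=\psi(\tilde\xi_i,\tilde\theta_i)$. By (A.1), the $\psi_i-E\psi_i$ are independent and sub-Gaussian with scale $C|\theta_i|$. Their sum exceeds $C\|\theta\|\sqrt z$ in absolute value with probability at most $2e^{-z}$. The last sum is treated in the same way, and Lemma 2.1(b) completes the proof. ∎

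**Proof of Theorem 3.1.** Let $\lambda$ be as in Section 4.

*Step 1: the window.* Apply Lemma A.2 with $z=\lambda$ to all triples. If $C_\alpha$ is large, then $10js\le\mathcal E/256$ and, with probability at least $1-3\alpha/4$, all the deviations in that lemma are at most $\mathcal E/256$. We work on this event.

By Lemmas 2.1(a) and A.1, some triple has $|S_j|\ge\mathcal E/32-2\mathcal E/256$. The selected triple satisfies the same bound. Lemma A.1 also gives, for every triple,
$$
|H(\theta)-H(\tilde\theta)|\le2\max(\|\theta\|^2,\|\tilde\theta\|^2)+10js.
$$
The selected triple thus has $\max(\|\theta\|^2,\|\tilde\theta\|^2)\ge\mathcal E/128$. It follows that $b_0$ lies between its first and last periods and, by Lemma 2.1(b), that $\Delta/64\le\hat m\le64\Delta$.

Consequently, $w$ takes one of at most 13 nonrandom values, all in $[\Delta/4096,\Delta]$. Moreover, $b_0$ is one of the candidate dates, and every candidate is within $5\hat m\le320w$ of $b_0$.

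*Step 2: the drift.* Fix one of these values of $w$, and let $t\in[w,T-w]$. The argument of $g$ in $Q_w(t)$ is $\xi_{i,t}+q_t\delta_i$, where $\xi_{i,t}=a_t'\varepsilon_i$, the vector $a_t$ has unit norm, and
$$
q_t=(w-|t-b_0|)_+/\sqrt{2w}.
$$
The distribution of $\xi_{i,t}$ does not depend on $t$. Hence $EQ_w(t)$ equals a constant plus $H(q_t\delta)$. The map $q\mapsto H(q\delta)$ is convex and vanishes at zero. For $k=|t-b_0|\le320w$, Lemma A.1 therefore gives
$$
EQ_w(b_0)-EQ_w(t)\ge\min(k/w,1)\big(w\|\delta\|^2/4-9js\big)\ge k\|\delta\|^2/2560, \tag{A.3}
$$
provided that $C_\alpha$ is large enough for $9js\le w\|\delta\|^2/8$.

*Step 3: the fluctuations.* Let $G(t)=Q_w(t)-EQ_w(t)$, and now write $k=|t-t'|$. We have $\|a_t-a_{t'}\|_\infty\le2/\sqrt{2w}$ and $\|a_t-a_{t'}\|_1\le4k/\sqrt{2w}$. Thus $\|a_t-a_{t'}\|\le2\sqrt{k/w}$, and the $L^8$ norm of $\xi_{i,t}-\xi_{i,t'}$ is at most $C\sqrt{k/w}$. Also, $q_t\le\sqrt{w/2}$ and $|q_t-q_{t'}|\le\sqrt{k/2}$.

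Up to a constant, unit $i$ contributes to $G(t)-G(t')$ the amount
$$
[g(\xi_{i,t})-g(\xi_{i,t'})]+[\psi(\xi_{i,t},q_t\delta_i)-\psi(\xi_{i,t'},q_{t'}\delta_i)].
$$
Since $\sqrt g$ is 1-Lipschitz, the first bracket is bounded in absolute value by
$$
|\xi_{i,t}-\xi_{i,t'}|\big(g(\xi_{i,t})^{1/2}+g(\xi_{i,t'})^{1/2}\big).
$$
By Hölder's inequality and (A.2), its $L^4$ norm is at most $Ce^{-j/2}\sqrt{k/w}$. By (A.1), the second bracket is bounded in absolute value by
$$
2|\delta_i|\big(q_t|\xi_{i,t}-\xi_{i,t'}|+|q_t-q_{t'}||\xi_{i,t'}|\big),
$$
which has $L^4$ norm at most $C|\delta_i|\sqrt k$. Independence across units and the Marcinkiewicz–Zygmund inequality give
$$
\|G(t)-G(t')\|_{L^4}\le C\sqrt{U|t-t'|},\qquad U=Ne^{-j}/w+\|\delta\|^2.
$$

A difference $G(t)-G(b_0)$ with $|t-b_0|\le2^l$ is a sum of dyadic increments, with at most one of each length $2^h$, $h\le l$. There are at most $2^{l-h+1}$ possible increments of that length. Hence
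$$
\Big\|\max_{|t-b_0|\le2^l}|G(t)-G(b_0)|\Big\|_{L^4}\le C\sum_{h=0}^l2^{(l-h)/4}\sqrt{U2^h}\le C\sqrt{U2^l}.
$$

*Step 4: conclusion.* By (A.3) and Markov's inequality, the probability that $Q_w(t)\ge Q_w(b_0)$ for some $t$ with $2^{l-1}<|t-b_0|\le\min(2^l,320w)$ is at most $CU^2/(4^l\|\delta\|^8)$. For any $k_0>0$, summing over the $l\ge0$ with $2^l>k_0$ gives $CU^2/(k_0^2\|\delta\|^8)$. This is at most $\alpha/52$ if $k_0=C_\alpha U/\|\delta\|^4$. A union bound over the 13 values of $w$, together with $w\ge\Delta/4096$, proves the theorem. ∎

**Proof of Corollary 3.1.** Part (a) is immediate. In (b), $Ne^{-j}\le s$ and $e^{-j}\sqrt{NL}\le\sqrt{sL}$. Hence $\rho_j\le2(s\log(eN/s)+L)$. The second term in Theorem 3.1 is at most $(s/\mathcal E)\|\delta\|^{-2}\le\|\delta\|^{-2}$. ∎

**Proof of Theorem 3.2.** Set $\sigma=1$. Let $\kappa$ be the given norm and $\nu=\kappa/\sqrt N$. Draw independent uniform signs $\zeta_i$, and set $\delta_i=-\nu\zeta_i$ and $\mu_i=-\delta_i$. Then $y_{i,t}=\nu\zeta_i\mathbb I(t\le b_0)+\varepsilon_{i,t}$.

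Compare $b_0=\Delta$ with $b_0=\Delta+k$. The first $\Delta$ observations of a unit have the same distribution in both cases. Given them, the posterior mean of $\zeta_i$ is $\tanh(\nu\sum_{t\le\Delta}y_{i,t})$. Its second moment $\omega$ satisfies
$$
\omega\le\min(1,\Delta\nu^2+\Delta^2\nu^4)\le\min(1,2\Delta\nu^2).
$$
The likelihood ratio of one unit is the posterior expectation of $\exp(\zeta_i\nu\sum_{\Delta<t\le\Delta+k}y_{i,t}-k\nu^2/2)$. Under $b_0=\Delta$, its second moment is
$$
\cosh(k\nu^2)+\omega\sinh(k\nu^2)\le\exp(k^2\nu^4/2+\omega k\nu^2).
$$
For the whole panel, it follows that
$$
\log(1+\chi^2)\le\frac{k^2\kappa^4}{2N}+k\kappa^2\min\Big(1,\frac{2\Delta\kappa^2}{N}\Big).
$$
If $\Delta\kappa^2\le N$, then $k\le N/(10\Delta\kappa^4)$, and since $k\le\Delta$ the right side is at most $1/4$. Otherwise $k\kappa^2\le1/10$, and the same bound holds. The total variation distance is therefore at most $\frac12(e^{1/4}-1)^{1/2}<1/3$. The events $\{|\check b-\Delta|<k/2\}$ and $\{|\check b-\Delta-k|<k/2\}$ are disjoint, and the claim follows. ∎

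**Proof of Theorem 4.1.** By Lemma A.2 with $z=\lambda+j$, the size is at most $2|\mathcal G|\sum_{j\ge0}e^{-\lambda-j}\le\alpha$.

For the power, use the triple in Lemma 2.1(a). By Lemmas A.1 and A.2, with probability at least $1-6e^{-\lambda}\ge1-\alpha$,
$$
|S_j|\ge\mathcal E/32-9js-8e^{-2j}\sqrt{N\lambda}-2\lambda-C\sqrt{\lambda\mathcal E}.
$$
Since $\lambda+j\le\lambda e^j$, we have $\tau_j\le8e^{-j}\sqrt{N\lambda}+2\lambda+2j$. The test thus rejects on this event if $\mathcal E\ge C_\alpha\rho_j$.

It remains to choose $j$. If $s\ge\sqrt{NL}$, then $N\ge L$, and $j=0$ gives $\rho_j\le2\rho$. Otherwise take $j=\lceil\log(\sqrt{NL}/s)\rceil$, which lies in the permitted range. Then $\rho_j\le s+L+s\log(eNL/s^2)\le3\rho$. ∎

**Proof of Corollary 4.2.** By stationarity, the vectors $\xi$ and $\tilde\xi$ are both $N(0,\Omega)$ for the same $\Omega\preceq\Sigma$. By Lemma 1 of Laurent and Massart (2000), each of $\|\xi\|^2$ and $\|\tilde\xi\|^2$ is within $2\|\Sigma\|_F\sqrt\lambda+2\|\Sigma\|_{op}\lambda$ of $\mathrm{tr}\,\Omega$, except with probability $2e^{-\lambda}$. The size is thus at most $4|\mathcal G|e^{-\lambda}\le\alpha$.

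For the power, take the triple in Lemma 2.1(a), with $\tilde\theta=0$, say. The break adds $\|\theta\|^2+2\theta'\xi$ to the statistic. Here $\|\theta\|^2\ge\mathcal E/16$, and $\theta'\xi\ge-\|\theta\|(2\lambda\|\Sigma\|_{op})^{1/2}$ except with probability $e^{-\lambda}$. For large $C_\alpha$, the addition exceeds twice the critical value. ∎

**Proof of Theorem 4.2.** The weights in each contrast sum to zero, so $\xi_i$ and $\tilde\xi_i$ depend only on the increments. They are therefore jointly Gaussian with a common variance $v_i$. It follows that $\xi_i+\tilde\xi_i$ and $\xi_i-\tilde\xi_i$ are independent, each with variance at most $4v_i$.

When $\tilde\theta_i=0$,
$$
Z_i^2-\tilde Z_i^2=(\theta_i+\xi_i+\tilde\xi_i)(\theta_i+\xi_i-\tilde\xi_i).
$$
The sign of this product has mean zero if $\theta_i=0$. Otherwise, with $\Phi$ the standard normal distribution function, its mean is at least
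$$
\big[2\Phi\big(|\theta_i|/(2\sqrt{v_i})\big)-1\big]^2\ge\tfrac19\min(\theta_i^2/v_i,1),
$$
because $2\Phi(z)-1\ge0.68\min(z,1)$ for $z\ge0$. The case with $\theta_i=0$ and $\tilde\theta_i\neq0$ is symmetric.

By Hoeffding's inequality, the sum in (4.2) is within $\sqrt{2N\lambda}$ of its mean except with probability $2e^{-\lambda}$. A union bound gives the size. The power follows from $26/9>2\sqrt2$. ∎

**Proof of Theorem 5.1.** Let $M$ be the orthogonal projection that annihilates $(\iota,\bar X)$. From $\bar X=F\bar\Gamma+\bar V$ we get $MF=-M\bar V\bar\Gamma^+$. Hence $\eta_i=MF\gamma_i$ satisfies $\sum_i\|\eta_i\|^2=O_p(1)$.

Fix $b$, and write $A=A_b^*$ and $u=u_{b_0}$. Since $A=MAM$,
$$
W(b)=\sum_i(\delta_iu+\eta_i+\varepsilon_i)'A(\delta_iu+\eta_i+\varepsilon_i).
$$
Condition on $F$ and on all the $\gamma_i$ and $X_i$. The covariance matrix of $\varepsilon_i$ is Toeplitz and the diagonals of $A$ sum to zero, so $E(\varepsilon_i'A\varepsilon_i)=0$. The variance of this term is at most $E\|\varepsilon_i\|^4=O(1)$, and its sum over $i$ is therefore $O_p(\sqrt N)$.

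The terms that are linear in $\varepsilon_i$ have conditional mean zero and total variance $O_p(\|\delta\|^2+1)$. The remaining terms that involve $\eta_i$ are $O_p(\|\delta\|+1)$ by the Cauchy–Schwarz inequality. Finally, $u'Au=\langle A_{b_0},A\rangle$. Thus, for each of the finitely many $b$,
$$
W(b)=\|\delta\|^2\langle A_{b_0},A_b^*\rangle+O_p(\sqrt N+\|\delta\|).
$$
This proves (a). It also proves (b), because $\|A_{b_0}\|_F\ge d/2$.

For (c), it suffices to find, for each $b\ne b_0$, an $A\in\mathcal A$ with $u_{b_0}'Au_{b_0}\ne0=u_b'Au_b$. This implies that $A_{b_0}\ne0$ and $A_b^*\ne A_{b_0}^*$.

Let $I$ be a window of $n=2K+3$ consecutive periods that contains $b_0$ and $b_0+1$. Since $T\ge3n+1$, there are at least two shifts $h$ for which $I+h$ lies in the sample and is disjoint from $I$. Choose one with $b\ne b_0+h$.

As functions of $t\in I$, the vectors $1$, $u_b(t)$ and $u_b(t+h)$ span a space of dimension at most two that does not contain $u_{b_0}$. Enlarge this space by the $2K$ vectors given by the columns of $\bar X$ at $t$ and at $t+h$. Its dimension is then less than $n$, and for almost every $\bar X$ it still does not contain $u_{b_0}$.

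Let $a$ be the residual of $u_{b_0}$ on this space, extended by zero outside $I$, and let $\tilde a$ be its shift by $h$. Both vectors are orthogonal to $\iota$, $\bar X$ and $u_b$. Moreover, $a'u_{b_0}\ne0=\tilde a'u_{b_0}$. The matrix $A=aa'-\tilde a\tilde a'$ has the required properties. ∎
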